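\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{$L^2$ cohomology and Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Carron computed the spaces of $L^2$ harmonic forms of manifolds modelled at
infinity on a nilpotent Lie group or on a nonpositively curved symmetric space,
and of a class of manifolds with parabolic ends. We give short proofs of his three
theorems. Stokes' formula, one explicit form and the Cauchy--Schwarz inequality
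replace the exact sequences in $L^2$ cohomology and the Sobolev, Poincar\'e and
Hardy inequalities.
\end{abstract}
\maketitle

\section{Introduction}

For a complete Riemannian manifold $(M,g)$ of dimension $n$, put
$$\cH^k(M)=\{\alpha\in L^2(\Lambda^kT^*M):\ d\alpha=0,\ d^*\alpha=0\}.$$
Taking the de Rham class defines a map $\pi:\cH^k(M)\to H^k(M)$. It is bijective
when $M$ is compact; in general its kernel and image depend on the geometry at
infinity. The purpose of this note is to give simpler proofs of the three theorems
of G.~Carron's paper \cite{C3} on this question. All manifolds below are complete.
We say that $M$ is \emph{modelled at infinity} on $X$ if the complement of a
compact subset of $M$ is isometric to a finite disjoint union of complements of
compact subsets of $X$.

\begin{theo}\label{A}
Suppose that $n\ge3$ and that $M$ is modelled at infinity on a simply connected
nilpotent Lie group with a left invariant metric. Then
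\begin{equation}\label{main}
\cH^k(M)\simeq\begin{cases}H^k_c(M)&\text{for }k\le n-2,\\
H^k(M)&\text{for }k\ge2.\end{cases}
\end{equation}
\end{theo}

The Euclidean case goes back to \cite{C1}. The second theorem has the same
conclusion for another family of models.

\begin{theo}\label{B}
Suppose that $n\ge3$ and that $M$ is modelled at infinity on a symmetric space
$X=G/K$ of nonpositive curvature.\footnote{As in \cite{C3}, $X$ is simply
connected. Thus $X=\R^m\times G'/K$, with $G'/K$ of noncompact type or a point, and
$G=\R^m\times G'$. Ranks are those of the complexified Lie algebras.}
If $\rank G=\rank K$ and $k=n/2$, then $\cH^k(M)$ is infinite dimensional. In every
other case \eqref{main} holds.
\end{theo}

The proof in \cite{C3}, the only one we know in this generality, uses exact
sequences for the absolute and relative $L^2$ cohomology of the ends. Degrees $1$
and $n-1$ need separate arguments there. For nilpotent groups these involve
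Sobolev and Poincar\'e inequalities, volume growth estimates and a cut-off lemma of
J.~Jost and K.~Zuo; another argument deals with models having a spectral gap.
Infinite dimensionality comes from a theorem of J.~Lott \cite{Lo}.

We use none of these tools. One application of Stokes' formula shows that $\pi$ is
injective in all the required degrees $k\ge2$, and also gives the infinite
dimensionality. Surjectivity comes down to the fact that the Euclidean solid angle
form, read in exponential coordinates, is $L^2$ at infinity. Apart from textbook
material, the only result we use without proof is A.~Borel's computation of
$\cH^k(G/K)$ for the symmetric space itself. It is also an input in \cite{C3}, and
it is needed only for Theorem~\ref{B}.

The third theorem concerns parabolic ends.

\begin{theo}\label{C}
Suppose that $M$ is the union of a compact domain $D$, with boundary $\Sigma$, and
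of $([0,\infty)\times\Sigma,\,dt^2+h_t)$, where $h_s\le h_t$ for $s\le t$. Define
$J$ and $j$ by
$$d\vol_{h_t}=J(t,\cdot)\,d\vol_{h_0},\qquad
j(t)=\max_{\theta\in\Sigma}\Big(J(t,\theta)\int_0^t\frac{ds}{J(s,\theta)}\Big).$$
If\footnote{This condition is printed in \cite{C3} with lower bound $0$. As
$j(t)\sim t$ near $0$, its content is divergence at infinity, which is how it is
used there (through Lemme~3.1).} $\int_1^\infty dt/j(t)=\infty$, then for every $k$
$$\cH^k(M)\simeq\ima\,[H^k_c(M)\to H^k(M)].$$
\end{theo}

For cylindrical ends this is due to M.~Atiyah, V.~Patodi and I.~Singer \cite{APS}.
Carron also assumes that $\int_0^\infty dt/\vol(\Sigma,h_t)=\infty$; we shall see
that this is automatic. He finds the image of $\pi$ by estimating integrals over the
slices $\{t\}\times\Sigma$. He then treats the kernel with a weighted Hardy
inequality, a cut-off lemma and an exact sequence. We show that a single estimate
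on slices gives both the image and the kernel. As in \cite{C3}, one deduces:

\begin{coro}\label{D}
Let $V$ be the total space of a rank two Euclidean vector bundle with a metric
connection over a compact Riemannian manifold, endowed with the associated
metric. Then $\cH^k(V)\simeq\ima\,[H^k_c(V)\to H^k(V)]$.
\end{coro}

\section{$L^2$ harmonic forms and de Rham cohomology}

In this section we study the kernel of $\pi$ in Theorems \ref{A} and \ref{B}.
We first recall two classical facts \cite{dR}.
\begin{itemize}
\item The elements of $\cH^k(M)$ are smooth, and there is an orthogonal
decomposition
\begin{equation}\label{kodaira}
L^2(\Lambda^kT^*M)=\cH^k(M)\oplus\overline{dC_0^\infty}\oplus
\overline{d^*C_0^\infty}.
\end{equation}
\item (Poincar\'e duality.) On an oriented $n$-manifold, the pairing
$\int\omega\wedge\gamma$ identifies $H^k$ with the dual of $H_c^{n-k}$.
\end{itemize}
We write $P$ for the orthogonal projection onto $\cH^k(M)$. It induces a map
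$P:H^k_c(M)\to\cH^k(M)$. The isomorphisms of the introduction will all be given by
$\pi$ or by $P$.

We may therefore assume that $M$ is oriented. Indeed, the orientation cover
satisfies the same hypotheses as $M$, with twice as many ends in Theorems \ref{A}
and \ref{B} and with the same function $j$ in Theorem \ref{C}. The maps $\pi$ and
$P$ commute with the deck involution, and we return to $M$ by taking invariant
parts. In degree $n/2$ the Hodge star exchanges invariant and anti-invariant
harmonic forms, so infinite dimensionality also descends.

From now on all forms are smooth. The first lemma is classical: see
\cite[Theorem 24]{dR} and \cite{An}, and \cite{C4} for this proof.

\begin{lem}\label{proj}
Let $\omega$ be a closed $L^2$ form of degree $k$. Then
$$\int_M\omega\wedge\gamma=\int_MP\omega\wedge\gamma$$
for every closed $L^2$ form $\gamma$ of degree $n-k$, and $\omega-P\omega$ is exact.
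In particular, every de Rham class with an $L^2$ representative is in the image
of $\pi$.
\end{lem}

\begin{proof}
Being closed, $\omega$ is orthogonal to the last summand of \eqref{kodaira}. So
$\omega-P\omega$ is an $L^2$ limit of forms $d\varphi_l$ with $\varphi_l$ compactly
supported, and $\int d\varphi_l\wedge\gamma=0$ by Stokes' formula. This proves the
identity. Taking $\gamma$ with compact support, Poincar\'e duality shows that
$\omega-P\omega$ is exact.
\end{proof}

Now let $X$ be $\R^n$, $n\ge3$, with any complete metric, and let $M$ be modelled at
infinity on $X$. For $R$ large we have
$$M=D\cup E_1\cup\dots\cup E_q,$$
where the $E_i$ are disjoint isometric copies of $\{|x|\ge R\}\subset X$, and $D$ is
a compact domain bounded by the spheres $\partial E_i$. Filling in a ball $B_i$
turns $E_i$ into a copy $X_i=B_i\cup E_i$ of $X$, which we orient like $E_i$.

\begin{lem}\label{transfer}
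Let $\beta$ be a $(k-1)$-form and $\gamma$ a closed $(n-k)$-form on $M$, with
$d\beta$ and $\gamma$ in $L^2$. Let $\beta_i$ and $\gamma_i$ be forms on $X_i$
that agree with $\beta$ and $\gamma$ on $E_i$, with $\gamma_i$ closed. Then
$$\int_Md\beta\wedge\gamma=\sum_i\int_{X_i}d\beta_i\wedge\gamma_i.$$
\end{lem}

\begin{proof}
The ends contribute equally to the two sides, and by Stokes' formula
\[\int_Dd\beta\wedge\gamma=\int_{\partial D}\beta\wedge\gamma
=\sum_i\int_{\partial B_i}\beta_i\wedge\gamma_i
=\sum_i\int_{B_i}d\beta_i\wedge\gamma_i.\qedhere\]
\end{proof}

No bound on the primitive $\beta$ is required, and this is why we can do without
functional inequalities.

\begin{thm}\label{inj}
Let $M$ and $X$ be as above and let $k\ge2$.
\begin{itemize}
\item[i)] If $\cH^k(X)=\{0\}$, then $\pi:\cH^k(M)\to H^k(M)$ is injective.
\item[ii)] If $k<n$ and $\cH^k(X)$ is infinite dimensional, then so is $\cH^k(M)$.
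\end{itemize}
\end{thm}

\begin{proof}
i) Suppose that $\alpha=d\beta$ belongs to $\cH^k(M)$. The form $\gamma=*\alpha$ is
closed and has degree at most $n-2$. Since $E_i$ retracts onto $\bS^{n-1}$, the
restriction of $\gamma$ to $E_i$ is exact, or is a constant if $k=n$. Extending a
primitive, or the constant, gives a closed extension $\gamma_i$ to $X_i$. Let
$\beta_i$ be any extension of $\beta|_{E_i}$ to $X_i$. The forms $d\beta_i$ and
$\gamma_i$ are closed and $L^2$, and $P(d\beta_i)\in\cH^k(X_i)=\{0\}$. By Lemma
\ref{transfer}, and then Lemma \ref{proj} on $X_i$,
$$\|\alpha\|_{L^2}^2=\int_Md\beta\wedge\gamma
=\sum_i\int_{X_i}d\beta_i\wedge\gamma_i=0.$$

ii) Take orthonormal forms $\alpha_1,\dots,\alpha_N\in\cH^k(X_1)$. As $X_1$ is
contractible, we can write $\alpha_a=d\xi_a$ and $*\alpha_a=d\eta_a$. Choose forms
$\hat\xi_a,\hat\eta_a$ on $M$ that equal $\xi_a,\eta_a$ on $E_1$ and vanish on the
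other ends. Their differentials are $L^2$, and the same two lemmas give
$$\int_MP(d\hat\xi_a)\wedge d\hat\eta_b=\int_Md\hat\xi_a\wedge d\hat\eta_b
=\int_{X_1}\alpha_a\wedge*\alpha_b=\delta_{ab}.$$
Hence the $N$ forms $P(d\hat\xi_a)$ are linearly independent, and $N$ is arbitrary.
\end{proof}

To apply this we need to know $\cH^k(X)$. The next lemma is known: it follows from
N.~Hitchin's \cite[Theorem 3]{H}, and the case of nilpotent groups is
\cite[Corollaire 2.4]{C2}. We include a proof.

\begin{lem}\label{killing}
Suppose that $X$ has a Killing field $Z$ of bounded length whose flow $\phi_t$ moves
each compact set off itself for all large $t$. Then $\cH^k(X)=\{0\}$ for all $k$.
\end{lem}

\begin{proof}
Let $\alpha\in\cH^k(X)$. By Cartan's formula, $\phi_t^*\alpha-\alpha=d\beta$, where
$\beta=\int_0^t\phi_s^*(\iota_Z\alpha)\,ds$ is $L^2$. By completeness there are
functions $\chi_l\in C_0^\infty(X)$ with $0\le\chi_l\le1$, $\chi_l\to1$ pointwise
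and $\|d\chi_l\|_\infty\to0$. Therefore
$\langle d\beta,\alpha\rangle=\lim_l\langle d(\chi_l\beta),\alpha\rangle=0$, that is,
$$\|\alpha\|_{L^2}^2=\langle\phi_t^*\alpha,\alpha\rangle .$$
The right side tends to $0$ as $t\to\infty$. This is clear for compactly supported
forms, and follows for all $L^2$ forms by density, since $\phi_t^*$ is unitary.
\end{proof}

Each model of Theorems \ref{A} and \ref{B} is diffeomorphic to $\R^n$ and falls into
one of three cases.
\begin{itemize}
\item $X$ is a nilpotent group. Take $Z\neq0$ in the centre of its Lie algebra.
This field is left invariant, so it has constant length, and right invariant, so
it is Killing. In exponential coordinates its flow is $x\mapsto x+tZ$. Hence
$\cH^k(X)=\{0\}$ for all $k$.
\item $X=G/K$ has a Euclidean factor, so that $\rank G\ne\rank K$. Translation along
this factor shows that $\cH^k(X)=\{0\}$ for all $k$.
\item $X=G/K$ is of noncompact type. Borel's theorem (\cite{B}, see also \cite{O})
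states that $\cH^k(X)$ is infinite dimensional if $\rank G=\rank K$ and $k=n/2$, and
is zero otherwise.
\end{itemize}

\section{Flux and parabolicity}

\subsection{A square integrable form with nonzero flux}

\begin{lem}\label{angle}
Let $X$ be one of the models of Theorems \ref{A} and \ref{B}, identified with $\R^n$
by exponential coordinates. The generator of $H^{n-1}(\{|x|\ge R\})\simeq\R$ has an
$L^2$ representative.
\end{lem}

\begin{proof}
We use the group exponential in the nilpotent case and the Riemannian exponential
in the symmetric case, with an orthonormal basis at the origin. Put $r=|x|$ and
$d\vol=w\,dx$. We claim that
\begin{equation}\label{polar}
|\partial_r|=1\qquad\text{and}\qquad w\ge1.
\end{equation}
In a nilpotent group the rays from the origin are one-parameter subgroups, so they
have constant speed. Moreover $dx$ is a Haar measure \cite[Theorem 1.2.10]{CG}, so
$w=1$. In a symmetric space the rays are geodesics, and $w\ge1$ by Rauch's
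comparison theorem. This proves \eqref{polar}.

The generator is represented by the pull-back of the volume form of $\bS^{n-1}$
under $x\mapsto x/r$, namely
$$\sigma=r^{1-n}\,\iota_{\partial_r}dx=r^{1-n}w^{-1}\,\iota_{\partial_r}d\vol .$$
By \eqref{polar} we have $|\sigma|=r^{1-n}/w$ and, since $n\ge3$,
\[\int_{r\ge R}|\sigma|^2\,d\vol=\int_{r\ge R}\frac{r^{2-2n}}{w}\,dx
\le\vol(\bS^{n-1})\int_R^\infty r^{1-n}\,dr<\infty.\qedhere\]
\end{proof}

\begin{rem}
The existence of a finite energy flow to infinity is the Kelvin--Nevanlinna--Royden
criterion for non-parabolicity \cite{LS}. We need only the form $\sigma$, and not
the criterion.
\end{rem}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

The exceptional case of Theorem \ref{B} follows from Theorem \ref{inj} ii), since
then $2\le k=n/2<n$. In all other cases $\cH^k(X)$ and $\cH^{n-k}(X)$ vanish.

Let $k\ge2$. By Theorem \ref{inj} i), $\pi$ is injective. Let $\omega$ be a closed
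$k$-form on $M$. On $E_i$ we can write $\omega=c_i\sigma+d\eta_i$ with $c_i\in\R$,
the first term being absent unless $k=n-1$. If $\eta$ is a form on $M$ extending the
$\eta_i$, then $\omega-d\eta$ is $L^2$ by Lemma \ref{angle}. So $\pi$ is surjective
by Lemma \ref{proj}, and $\cH^k(M)\simeq H^k(M)$.

Let $k\le n-2$. We have just seen that $\pi$ is bijective in degree $n-k$. By
Poincar\'e duality and the Hodge star,
$$\dim H^k_c(M)=\dim H^{n-k}(M)=\dim\cH^{n-k}(M)=\dim\cH^k(M),$$
and this number is finite because $M$ retracts onto $D$. By Lemma \ref{proj}, a class
in the kernel of $P:H^k_c(M)\to\cH^k(M)$ pairs to zero with
$\cH^{n-k}(M)\simeq H^{n-k}(M)$, so it vanishes. Thus $P$ is an isomorphism.\qed

\subsection{Parabolic ends}

We now assume the hypotheses of Theorem \ref{C}, and put $E=[0,\infty)\times\Sigma$
and $\Sigma_t=\{t\}\times\Sigma$. A smooth family $(\beta_t)_{t\ge0}$ of forms on
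$\Sigma$ is regarded as a form $\beta$ on $E$ with no $dt$ component. The following
estimate is modelled on the proof of \cite[Proposition 3.7]{C3}, where $\beta_t$
does not depend on $t$. Applying Stokes' formula along a well chosen sequence of
hypersurfaces is a classical device; see for instance \cite{Y}.

\begin{lem}\label{slice}
Let $(\beta_t)$ be a family of $p$-forms on $\Sigma$ with $\partial_t\beta\in L^2(E)$,
and let $\gamma$ be an $L^2$ form of degree $n-1-p$ on $E$. Then
$$\liminf_{t\to\infty}\Big|\int_{\Sigma_t}\beta\wedge\gamma\Big|=0.$$
\end{lem}

\begin{proof}
The function
$$f(s,\theta)=\mathbf 1_{[0,1]}(s)\,|\beta_0|_{h_0}(\theta)
+|\partial_s\beta_s|_{h_s}(\theta)$$
belongs to $L^2(E)$. Norms of forms decrease when the metric increases, so for
$t\ge1$ we have $|\beta_t|_{h_t}(\theta)\le\int_0^tf(s,\theta)\,ds$. By the
Cauchy--Schwarz inequality,
\begin{align*}
|\beta_t|_{h_t}^2(\theta)\,J(t,\theta)
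&\le J(t,\theta)\int_0^t\frac{ds}{J(s,\theta)}\int_0^t(f^2J)(s,\theta)\,ds\\
&\le j(t)\int_0^\infty(f^2J)(s,\theta)\,ds .
\end{align*}
Integrating against $d\vol_{h_0}$ gives
\begin{equation}\label{growth}
\int_{\Sigma_t}|\beta|^2\,d\vol_{h_t}\le j(t)\,\|f\|^2_{L^2(E)}\qquad(t\ge1).
\end{equation}
The Cauchy--Schwarz inequality on $\Sigma_t$ now yields
$$\int_1^\infty\Big|\int_{\Sigma_t}\beta\wedge\gamma\Big|^2\frac{dt}{j(t)}
\le\|f\|^2_{L^2(E)}\,\|\gamma\|^2_{L^2(E)}<\infty .$$
Since $\int_1^\infty dt/j(t)=\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We first show that $\pi$ is injective. This is trivial for $k=0$. Suppose that
$\alpha=d\eta$ belongs to $\cH^k(M)$. On $E$ write $\alpha=a_t+dt\wedge b_t$; as
$\alpha$ is closed, $\partial_ta_t=d_\Sigma b_t$. Let $\beta_0$ be the pull-back of
$\eta$ to $\Sigma_0$, and put
$$\beta_t=\beta_0+\int_0^tb_s\,ds .$$
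Then $d\beta=\alpha$ on $E$, and $\partial_t\beta=b$ is $L^2$. Apply Stokes' formula to
$\eta\wedge*\alpha$ on $D$ and to $\beta\wedge*\alpha$ on $[0,t]\times\Sigma$. The terms
on $\Sigma_0$ cancel, so
$$\int_{D\cup([0,t]\times\Sigma)}|\alpha|^2\,d\vol=\int_{\Sigma_t}\beta\wedge*\alpha .$$
The left side tends to $\|\alpha\|_{L^2}^2$, so $\alpha=0$ by Lemma \ref{slice}.

By Lemma \ref{proj}, the image of $\pi$ contains every class with a compactly
supported representative. Conversely, let $\alpha\in\cH^k(M)$. If $k<n$, take any closed
$(n-1-k)$-form $\beta$ on $\Sigma$, viewed as a constant family. By Stokes' formula
$\int_{\Sigma_t}\beta\wedge\alpha$ does not depend on $t$, so it is zero by Lemma
\ref{slice}. By Poincar\'e duality on $\Sigma$, the class of $\alpha$ vanishes in
$H^k(\Sigma)\simeq H^k(E)$. This also holds for $k=n$, as $H^n(\Sigma)=\{0\}$.
Hence there is a form $\eta$ on $M$ (zero if $k=0$) with $\alpha=d\eta$ on $E$, and
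$\alpha-d\eta$ has compact support.
\end{proof}

\begin{rem}
With $\beta=1$, inequality \eqref{growth} gives $\vol(\Sigma,h_t)\le C\,j(t)$ for
$t\ge1$. So the volume hypothesis of \cite{C3} follows from the hypothesis on $j$.
\end{rem}

\subsection{Applications}

We check the hypothesis of Theorem \ref{C} in the two cases mentioned in the
introduction; further examples are given in \cite{C3}.
\begin{itemize}
\item For cylindrical ends, $J=1$ and $j(t)=t$.
\item In Corollary \ref{D}, let $D$ be the unit disc bundle. Outside $D$ the metric
is $dt^2+h+(1+t)^2\vartheta^2$, where $h$ is pulled back from the base and
$\vartheta$ is the connection form of the unit circle bundle, defined up to sign.
This family is nondecreasing, with $J=1+t$ and $j(t)=(1+t)\log(1+t)$. So
$\int_1^\infty dt/j(t)=\infty$, and the corollary follows.
\end{itemize}

\end{document}
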